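\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of complete localisation]{A short proof of complete localisation in the parabolic Anderson model with Pareto potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} Let $u$ solve $\partial_t u=\Delta u+\xi u$ on $\Z^d$, starting from a unit mass at the origin, where the $\xi(z)$ are independent Pareto variables of index $\alpha>d$. K\"onig, M\"orters and Sidorova proved that, with probability tending to one, all but a vanishing fraction of the mass of $u(t,\cdot)$ sits on one site, and they found the scaling limit of that site. We give a short proof of both statements, starting from the Feynman--Kac formula. It consists of one density computation and three elementary random walk estimates, and uses no spectral theory, path counting or point processes.}
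\end{quote}

\section{Introduction and main results}

\subsection{The model and earlier work on intermittency}

Given independent, identically distributed random variables $(\xi(z)\colon z\in\Z^d)$, the \emph{parabolic Anderson model} is the equation
\begin{equation}\label{pam}
\partial_t u(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\one\{z=0\},
\end{equation}
for $t>0$ and $z\in\Z^d$, where $\Delta f(z)=\sum_{w\sim z}(f(w)-f(z))$. Its solution is \emph{intermittent}: the total mass $U(t)=\sum_z u(t,z)$ comes mostly from a few small regions where the potential $\xi$ is high. The mathematical theory goes back to G\"artner and Molchanov \cite{GM90}, and \cite{K16} is a general reference.

For Pareto potentials, van der Hofstad, M\"orters and Sidorova \cite{HMS08} found the limit law of $\log U(t)$. K\"onig, M\"orters and Sidorova \cite{KMS06} then proved \emph{complete localisation}: at a typical large time, one site carries almost all the mass. Their proof confines the underlying random walk to a ball of random radius, studies the two largest potential values in that ball, and applies an eigenfunction bound of G\"artner, K\"onig and Molchanov \cite{GKM07}. The result was published in joint work with Lacoin \cite{KLMS09}. There it is derived with the tools built for an almost sure two-site theorem, and the reader is referred to \cite{KMS06} for a more elementary argument.

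Complete localisation was later proved for Weibull potentials \cite{ST14,FM14}, and Pareto potentials on random trees were treated by the eigenfunction method in \cite{AP22}. In dimension one, Muirhead, Pymar and Sidorova \cite{MPS18} keep the random radius and compare the contributions of individual lattice paths. Sidorova \cite{S26} recently obtained the full asymptotics of $U(t)$ for $d<\alpha<2d$, taking localisation from \cite{KLMS09} as an input.

The purpose of this paper is to prove the two theorems of \cite{KMS06} directly, in every dimension and for all $\alpha>d$.

\subsection{Results for the Pareto potential}

From now on $\alpha>d$ and
\[
\Prob(\xi(z)>x)=x^{-\alpha}\qquad\text{for }x\ge1 .
\]
We write $|\cdot|$ for the $\ell^1$-norm, $\Rightarrow$ for convergence in law and $B$ for the Beta function, and put
\[
q=\frac{d}{\alpha-d},\qquad \mu=\frac{2^d\,B(\alpha-d,d)}{q^d\,(d-1)!}.
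\]

\begin{theorem}[Complete localisation]\label{thm1}
One can choose random sites $Z_t\in\Z^d$, $t>0$, so that
\[
\frac{u(t,Z_t)}{U(t)}\longrightarrow1\qquad\text{in probability as }t\to\infty .
\]
\end{theorem}

\begin{theorem}[Scaling limit of the site]\label{thm2}
The same sites satisfy $(\frac{\log t}{t})^{q+1}Z_t\Rightarrow X$ as $t\to\infty$, where the law of $X$ has the density
\[
x\longmapsto\alpha\int_0^\infty\frac{\exp\{-\mu y^{d-\alpha}\}}{(y+q|x|)^{\alpha+1}}\dd y\qquad\text{on }\R^d .
\]
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{KMS06}. Our $Z_t$ is defined differently, but it agrees with theirs with probability tending to one (Remark~\ref{rem-same}). The proof also yields the joint limit law of $Z_t$ and $\log U(t)$ (Remark~\ref{rem-mass}). We do not reprove the almost sure theorem of \cite{KLMS09}.
\end{remark}

\subsection{Overview: the ideas and their sources}

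We quote one result about \eqref{pam}. By \cite[Theorem 2.1]{GM90}, for $\alpha>d$ there is almost surely a unique nonnegative solution, and it is given by the Feynman--Kac formula
\begin{equation}\label{FK}
u(t,z)=\E\big[W_t\,\one\{S_t=z\}\big],\qquad W_t=\exp\Big\{\int_0^t\xi(S_s)\dd s\Big\}.
\end{equation}
Here $(S_s)$ is the random walk with generator $\Delta$ and $S_0=0$, and $\E$ averages over the walk only. The number $J_s$ of its jumps up to time $s$ is a Poisson process of rate $2d$.

We rank the sites by $\xi(z)-\frac{|z|}{t}\log\lambda$, where $\lambda$ is slightly smaller than the relevant potential values. Section~\ref{sec2} shows that the best site $Z_t$ beats all others by a suitable multiple of $\lambda$. Section~\ref{sec3} is essentially deterministic and rests on two observations about paths that do not end at $Z_t$.
\begin{itemize}
\item A path that misses $Z_t$, or visits another site almost as high, can be charged to a site of lower rank. The Poisson moment $\E\lambda^{J_t}$ bounds all such paths at once. Hence we need neither a confining ball nor any order statistics of $\xi$.
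\item Any other path sees only low potential after it last leaves $Z_t$, so it would have done much better by staying there. This comparison replaces the eigenfunction bound.
\end{itemize}

Several ingredients have precedents. The lower bound \eqref{lower}, obtained by running to a site and waiting there, is a version of that in \cite{HMS08}. Bounding the range of the walk by $J_t$ and using the gap between the two best sites both follow \cite{HMS08,KMS06}. Penalties linear in $|z|$ appear in \cite{ST14,S26}. Paths are sorted by the best site they visit in \cite{LM12}, and by the best site other than $Z_t$ in \cite{MP16}. Inequality \eqref{stay} is a crude form of a step in the proof of \cite[Theorem 4.1]{GKM07}. The product formula in Section~\ref{sec2} is that of \cite[Lemma 2]{KMS06}; we build the gap into it and use Scheff\'e's argument in place of error estimates. Our contribution is the two observations above, together with the choice of $\lambda$ that lets these crude bounds suffice.

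\section{Proof of Theorem~\ref{thm2}: The leading site}\label{sec2}

For $t>1$ let
\[
a_t=\Big(\frac t{\log t}\Big)^{q},\qquad r_t=\Big(\frac t{\log t}\Big)^{q+1},\qquad \lambda_t=\frac{a_t}{(\log t)^{1/3}} ,
\]
so that $a_t^\alpha=r_t^d$ and $ta_t=r_t\log t$. We consider only $t\ge t_0$, where $t_0>1$ is so large that $\lambda_t>2d$ for these $t$; for earlier times put $Z_t=0$. Define
\[
\Phi_t(z)=\xi(z)-\frac{|z|}{t}\log\lambda_t ,
\]
and say that the site $z$ \emph{leads} at time $t$ if
\begin{equation}\label{lead}
\Phi_t(w)\le\Phi_t(z)-(2d+3)\lambda_t\qquad\text{for all }w\ne z .
\end{equation}
At most one site leads. Let $E_t$ be the event that some site does. On $E_t$ let $Z_t$ be that site, and otherwise let $Z_t=0$. Theorem~\ref{thm2} is contained in the following lemma.

\begin{lemma}\label{lem}
As $t\to\infty$, we have $\Prob(E_t)\to1$ and $(Z_t/r_t,\Phi_t(Z_t)/a_t)\Rightarrow(X,Y)$, where $(X,Y)$ has the density
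\[
p(x,y)=\frac{\alpha\exp\{-\mu y^{d-\alpha}\}}{(y+q|x|)^{\alpha+1}}\,\one\{y>0\}\qquad\text{on }\R^d\times\R .
\]
\end{lemma}

\begin{proof}
The $\ell^1$-ball of radius $s$ has volume $(2s)^d/d!$. Hence, for $y>0$,
\begin{equation}\label{mu}
\int_{\R^d}\frac{\dd x}{(y+q|x|)^{\alpha}}=\frac{2^d}{(d-1)!}\int_0^\infty\frac{s^{d-1}\dd s}{(y+qs)^{\alpha}}=\mu y^{d-\alpha}.
\end{equation}
Differentiating in $y$ shows that $\int p(x,y)\dd x=\frac{\mathrm d}{\mathrm dy}\exp\{-\mu y^{d-\alpha}\}$, so $\int p=1$.

Put $q_t=\log\lambda_t/\log t$ and $\eps_t=(2d+3)\lambda_t/a_t$. Then $q_t\to q$ and $\eps_t\to0$. The variables $\Phi_t(w)/a_t=\xi(w)/a_t-q_t|w|/r_t$, $w\in\Z^d$, are independent and absolutely continuous, with
\begin{equation}\label{tail}
\Prob\big(\Phi_t(w)/a_t>v\big)=r_t^{-d}\big(v+q_t|w|/r_t\big)^{-\alpha}\qquad\text{for }v\ge1/a_t .
\end{equation}
Let $V$ be uniform on $[0,1)^d$ and independent of $\xi$. Let $p_t$ be the density of the sub-probability measure
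\[
\Prob\Big(E_t\cap\Big\{\Big(\frac{Z_t+V}{r_t},\frac{\Phi_t(Z_t)}{a_t}\Big)\in\cdot\,\Big\}\Big).
\]
Fix $x\in\R^d$ and $y>0$, and write $z=\lfloor r_tx\rfloor$, rounding each coordinate. Given $\Phi_t(z)/a_t=y$, the site $z$ leads exactly when $\Phi_t(w)/a_t\le y-\eps_t$ for all $w\neq z$. So, as soon as $y-\eps_t\ge1/a_t$, \eqref{tail} gives
\[
p_t(x,y)=\frac{\alpha}{(y+q_t|z|/r_t)^{\alpha+1}}\prod_{w\ne z}(1-b_{t,w}),\qquad
b_{t,w}=r_t^{-d}\big(y-\eps_t+q_t|w|/r_t\big)^{-\alpha}.
\]
We have $\sup_w b_{t,w}\to0$, and by \eqref{mu},
\[
\sum_{w\in\Z^d} b_{t,w}=\int_{\R^d}\Big(y-\eps_t+q_t\frac{|\lfloor r_tx'\rfloor|}{r_t}\Big)^{-\alpha}\dd x'\longrightarrow\mu y^{d-\alpha},
\]
because for large $t$ the integrand is dominated by $2^\alpha(y+q|x'|)^{-\alpha}$. Thus the product tends to $\exp\{-\mu y^{d-\alpha}\}$, and $p_t(x,y)\to p(x,y)$.

Since $\int p_t\le1=\int p$, dominated convergence now gives
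\[
\int|p_t-p|\le2\int(p-p_t)^+\longrightarrow0 .
\]
In particular $\Prob(E_t)=\int p_t\to1$. The convergence in law follows as well, since $V/r_t\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}: Localisation at the leading site}\label{sec3}

\subsection{Splitting the mass}

Fix $t\ge t_0$ and a realisation of the potential, and abbreviate $\lambda=\lambda_t$ and $\Phi=\Phi_t$. Suppose that a site $z$ satisfies
\begin{equation}\label{hyp}
z\text{ leads at time }t\qquad\text{and}\qquad |z|\,\xi(z)\le\lambda^2t .
\end{equation}
Split the event $\{S_t\ne z\}$ into two parts. The part $A_2$ consists of the paths that visit $z$ during $[0,t]$ and otherwise, up to time $t$, visit only sites $w$ with $\xi(w)\le\xi(z)-\lambda$. The part $A_1$ is the rest. With $U_i=\E[W_t\one_{A_i}]$, formula \eqref{FK} gives
\[
U(t)=u(t,z)+U_1+U_2 .
\]

\begin{prop}\label{prop1}
Under \eqref{hyp}, $U_1\le e^{-\lambda t}\,u(t,z)$.
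\end{prop}

\begin{prop}\label{prop2}
$U_2\le\dfrac{2d}{\lambda-2d}\,u(t,z)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem}, both $|Z_t|/r_t$ and $\xi(Z_t)/a_t=\Phi_t(Z_t)/a_t+q_t|Z_t|/r_t$ converge in law. Therefore
\[
\frac{|Z_t|\,\xi(Z_t)}{\lambda_t^2\,t}=\frac{|Z_t|}{r_t}\cdot\frac{\xi(Z_t)}{a_t}\cdot\frac1{(\log t)^{1/3}}\longrightarrow0\qquad\text{in probability.}
\]
Since also $\Prob(E_t)\to1$, the site $z=Z_t$ satisfies \eqref{hyp} with probability tending to one. When it does, the two propositions give
\[
0\le1-\frac{u(t,Z_t)}{U(t)}\le e^{-\lambda_tt}+\frac{2d}{\lambda_t-2d},
\]
and the right side tends to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop1}: Paths charged to another site}

We first bound $u(t,z)$ from below. Let $n=|z|$. If $z\ne0$, then \eqref{lead} with $w=0$ gives $\xi(z)\ge\Phi(z)\ge\lambda$. So \eqref{hyp} implies $n\le\lambda t$, which is also true if $z=0$.

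Fix a shortest lattice path from $0$ to $z$. Ask the walk to follow it, to wait at most $1/\lambda$ before each of the $n$ jumps, and then to stay at $z$ until time $t$. The walk jumps to a given neighbour at rate $1$ and has total jump rate $2d$. The probability of this event is therefore
\[
\int_{[0,1/\lambda]^n}e^{-2d(s_1+\dots+s_n)}\,e^{-2d(t-s_1-\dots-s_n)}\dd s_1\cdots\mathrm{d}s_n=\lambda^{-n}e^{-2dt}.
\]
On this event $\log W_t\ge(t-n/\lambda)\xi(z)\ge t\xi(z)-\lambda t$, by $\xi\ge0$ and \eqref{hyp}. Hence
\begin{equation}\label{lower}
u(t,z)\ge\exp\big\{t\big(\Phi(z)-\lambda-2d\big)\big\}.
\end{equation}

Now take a path in $A_1$. Among the sites other than $z$ that it visits during $[0,t]$, let $w$ have the largest potential. There is such a site because $S_t\ne z$. By the definition of $A_1$, either the path misses $z$, or $\xi(z)<\xi(w)+\lambda$. In both cases the potential along the path is at most $\xi(w)+\lambda$. Using \eqref{lead} and $|w|\le J_t$, we get
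\[
W_t\le e^{t(\xi(w)+\lambda)}=e^{t(\Phi(w)+\lambda)}\lambda^{|w|}\le e^{t(\Phi(z)-(2d+2)\lambda)}\,\lambda^{J_t}\qquad\text{on }A_1 .
\]
As $\E\lambda^{J_t}=e^{2d(\lambda-1)t}$, it follows that $U_1\le\exp\{t(\Phi(z)-2\lambda-2d)\}$. By \eqref{lower}, this is at most $e^{-\lambda t}u(t,z)$. \qed

\subsection{Proof of Proposition~\ref{prop2}: The last exit}

A walk that is at $z$ at time $s\le t$ makes no jump during $(s,t]$ with probability $e^{-2d(t-s)}$. So, by the Markov property,
\begin{equation}\label{stay}
u(t,z)\ge u(s,z)\,e^{(t-s)(\xi(z)-2d)}\qquad\text{for }0\le s\le t .
\end{equation}
A path in $A_2$ jumps away from $z$ for the last time at some $\sigma\in(0,t]$, and during $[\sigma,t]$ it sees potential at most $\xi(z)-\lambda$. Thus $W_t\le W_\sigma e^{(t-\sigma)(\xi(z)-\lambda)}$. Bounding this single term by the sum over all jumps away from $z$ gives
\[
W_t\one_{A_2}\le\int_{(0,t]}W_s\,\one\{S_{s-}=z\}\,e^{(t-s)(\xi(z)-\lambda)}\dd J_s .
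\]
The integrand is nonnegative, adapted and left-continuous, so under the expectation we may replace $\mathrm dJ_s$ by $2d\dd s$. By \eqref{FK} and then \eqref{stay},
\[
U_2\le2d\int_0^tu(s,z)\,e^{(t-s)(\xi(z)-\lambda)}\dd s
\le2d\,u(t,z)\int_0^te^{-(t-s)(\lambda-2d)}\dd s
\le\frac{2d}{\lambda-2d}\,u(t,z).
\]
This proves Proposition~\ref{prop2} and completes the proof of both theorems. \qed

\begin{remark}\label{rem-same}
In \cite{KMS06} the localisation site is the maximiser of $\Psi_t(w)=\xi(w)-\frac{|w|}t\log\frac{|w|}{2det}$, with $\Psi_t(0)=\xi(0)$. For $s=|w|/t$ we have $\Psi_t(w)-\Phi(w)=s\log(2de\lambda/s)$. This is at most $2d\lambda$ for all $s$, and is nonnegative for $s\le\lambda$. Under \eqref{hyp} we saw that $|z|\le\lambda t$, so for every $w\ne z$,
\[
\Psi_t(w)\le\Phi(w)+2d\lambda<\Phi(z)\le\Psi_t(z).
\]
Hence our $Z_t$ is the unique maximiser of $\Psi_t$ with probability tending to one, and Theorems~\ref{thm1} and~\ref{thm2} hold for that maximiser too.
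\end{remark}

\begin{remark}\label{rem-mass}
Under \eqref{hyp}, every path satisfies $W_t\le e^{t\Phi(z)}\lambda^{J_t}$. Together with \eqref{lower}, this gives $|t^{-1}\log U(t)-\Phi(z)|\le2d\lambda$. Since $\lambda_t/a_t\to0$, Lemma~\ref{lem} yields
\[
\Big(\frac{Z_t}{r_t},\frac{\log U(t)}{ta_t}\Big)\Longrightarrow(X,Y).
\]
This includes the weak limit theorem for $\log U(t)$ proved in \cite{HMS08}.
\end{remark}

\begin{thebibliography}{KLMS09}

\bibitem[AP22]{AP22}
E.~Archer and A.~Pein,
Parabolic Anderson model on critical Galton--Watson trees in a Pareto environment.
arXiv:2202.08636 (2022).

\bibitem[FM14]{FM14}
A.~Fiodorov and S.~Muirhead,
Complete localisation and exponential shape of the parabolic Anderson model with Weibull potential field.
\emph{Electron. J. Probab.} {\bf 19} (2014), no.~58.

\bibitem[GKM07]{GKM07}
J.~G\"artner, W.~K\"onig and S.~Molchanov,
Geometric characterization of intermittency in the parabolic Anderson model.
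\emph{Ann. Probab.} {\bf 35} (2007), 439--499.

\bibitem[GM90]{GM90}
J.~G\"artner and S.~Molchanov,
Parabolic problems for the Anderson model. I. Intermittency and related topics.
\emph{Comm. Math. Phys.} {\bf 132} (1990), 613--655.

\bibitem[HMS08]{HMS08}
R.~van der Hofstad, P.~M\"orters and N.~Sidorova,
Weak and almost sure limits for the parabolic Anderson model with heavy tailed potentials.
\emph{Ann. Appl. Probab.} {\bf 18} (2008), 2450--2494.

\bibitem[K16]{K16}
W.~K\"onig,
\emph{The Parabolic Anderson Model: Random Walk in Random Potential}.
Birkh\"auser, 2016.

\bibitem[KLMS09]{KLMS09}
W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova,
A two cities theorem for the parabolic Anderson model.
\emph{Ann. Probab.} {\bf 37} (2009), 347--392.

\bibitem[KMS06]{KMS06}
W.~K\"onig, P.~M\"orters and N.~Sidorova,
Complete localisation in the parabolic Anderson model with Pareto-distributed potential.
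arXiv:math/0608544 (2006).

\bibitem[LM12]{LM12}
H.~Lacoin and P.~M\"orters,
A scaling limit theorem for the parabolic Anderson model with exponential potential.
In \emph{Probability in Complex Physical Systems}, Springer, 2012. arXiv:1009.4862.

\bibitem[MP16]{MP16}
S.~Muirhead and R.~Pymar,
Localisation in the Bouchaud--Anderson model.
\emph{Stochastic Process. Appl.} {\bf 126} (2016). arXiv:1411.4032.

\bibitem[MPS18]{MPS18}
S.~Muirhead, R.~Pymar and N.~Sidorova,
Delocalising the parabolic Anderson model through partial duplication of the potential.
\emph{Probab. Theory Related Fields} {\bf 171} (2018). arXiv:1609.07421.

\bibitem[S26]{S26}
N.~Sidorova,
Full asymptotics for the parabolic Anderson model with Pareto potential in the heaviest-tailed regime.
arXiv:2609.39663 (2026).

\bibitem[ST14]{ST14}
N.~Sidorova and A.~Twarowski,
Localisation and ageing in the parabolic Anderson model with Weibull potential.
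\emph{Ann. Probab.} {\bf 42} (2014), 1666--1698.

\end{thebibliography}

\end{document}
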